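\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\vertk}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\bewend}{\hspace*{2mm}\rule{3mm}{3mm}}

\begin{document}

\begin{center}
{\LARGE\sc The Henze--Visagie test for normality: limit null distributions for every weight and the exact speed of convergence\par}
\end{center}
\begin{center}
Claude\\
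Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.} Henze and Visagie obtained the limit null distribution of their statistic for testing $d$-variate normality under the condition that the weight parameter $\gamma$ exceeds $2$. We find the limit law for all remaining $\gamma>0$, in every dimension. For $\gamma<2$ and $d\ge2$ it is stable with index $\gamma/2$. For $\gamma=2$ it is normal if $d\le3$, stable with index $1$ if $d\ge5$, and a convolution of the two if $d=4$. For every $\gamma>2$ we determine the leading error term in the theorem of Henze and Visagie. The Kolmogorov distance to the limit has the exact order $n^{1-\gamma/2}(\log n)^{(d+\gamma)/2-1}$ if $2<\gamma<4$, $n^{-1}(\log n)^{2+d/2}$ if $\gamma=4$, and $n^{-1}$ if $\gamma>4$.

\smallskip
\noindent{\it Keywords.} Test for multivariate normality; empirical moment generating function; stable law; rate of convergence; asymptotic expansion

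\noindent AMS classification: 62H15, 62E20, 60F05.\par}

\section{Introduction}

Many tests for multivariate normality depend on a tuning parameter. To use such a test with large samples, one has to know the limit null distribution for the chosen parameter and how fast it is approached. This paper answers both questions for the test of Henze and Visagie \cite{HV}.

Let $X,X_1,X_2,\ldots$ be i.i.d. random vectors in $\RR^d$, and let $H_0$ be the hypothesis that their law is non-degenerate normal. For $n\ge d+1$, denote the sample mean by $\overline X_n$, put $S_n=n^{-1}\sum_j(X_j-\overline X_n)(X_j-\overline X_n)^\top$, and let $Y_{n,j}=S_n^{-1/2}(X_j-\overline X_n)$ be the scaled residuals. The equation $m'(t)=tm(t)$ singles out the standard normal law among all moment generating functions $m$. Accordingly, the test rejects $H_0$ for large values of
\[
T_{n,\gamma}=n\int_{\RR^d}|M_n'(t)-tM_n(t)|^2\e^{-\gamma|t|^2}\dd t,\qquad M_n(t)=\frac1n\sum_{j=1}^n\e^{t^\top Y_{n,j}}.
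\]
Here $|\cdot|$ is the Euclidean norm. The statistic is finite for each $\gamma>0$, and it is affine invariant. Since we only work under $H_0$, we assume throughout that $X$ has the law ${\rm N}_d(0,{\rm I}_d)$, whose density is denoted by $\varphi_d$.

Let $\HH$ be the Hilbert space of $\RR^d$-valued functions that are square integrable with respect to $\e^{-\gamma|t|^2}\dd t$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put
\[
Z_y(t)=\e^{t^\top y}(y-t),\qquad \wZ_y(t)=Z_y(t)-\e^{|t|^2/2}(yy^\top t-t+y).
\]
Then $T_{n,\gamma}=\|W_n\|^2$, where $W_n=n^{-1/2}\sum_jZ_{Y_{n,j}}$. The main result of \cite{HV} (Theorem 2.1 and Corollary 2.2) states that
\begin{equation}\label{HVthm}
W_n\vertk W\quad\text{and}\quad T_{n,\gamma}\vertk\|W\|^2\qquad\text{if }\gamma>2,
\end{equation}
where $W$ is centred Gaussian and has the same covariance operator $\Sigma$ as $\wZ_X$. The simulations in \cite{HV} indicate that this convergence is slow. The restriction $\gamma>2$ is retained in the survey \cite{EH}, and it is also imposed for the related statistics of \cite{HJ,HK}. We know of no limit law for $T_{n,\gamma}$ with $\gamma\le2$, and of no rate in (\ref{HVthm}).

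Two other lines of work are close to ours. For scalar sums of exponentials of normal variables, the passage from normal to stable limits is known from the random energy model, see \cite{BKL} and \cite{BBM}. As in \cite{BKL}, we describe the extreme observations by a Poisson process. In our problem their directions matter as well, and this makes the answer depend on $d$. For quadratic forms of sums of i.i.d. Hilbert space valued vectors with a finite fourth moment, Bentkus and G\"otze \cite{BG} proved the rate $O(1/n)$. Their theorem does not apply to $T_{n,\gamma}$, because the scaled residuals are dependent. Moreover, $\BE\|Z_X\|^4=\infty$ if $\gamma\le4$. We borrow the symmetrization argument of G\"otze \cite{Go} and the expansion of Bergstr\"om \cite{Be}. Describing the error by a leading term that comes from the tail of the summands follows the one-dimensional theory of Hall \cite{Ha}.

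The following notation is used throughout. Put $\kappa=(1-1/\gamma)^2$ and $c_d=2^{1-d/2}/\Gamma(d/2)$, so that $|X|$ has the density $c_dr^{d-1}\e^{-r^2/2}$. A Gaussian integration shows that $h(x,y):=\langle Z_x,Z_y\rangle$ is given by
\begin{equation}\label{kernel}
h(x,y)=\Big(\frac\pi\gamma\Big)^{d/2}\exp\Big(\frac{|x|^2+|y|^2}{2\gamma}-\frac{|x-y|^2}{4\gamma}\Big)\Big(\frac{\kappa|x+y|^2-|x-y|^2}{4}+\frac d{2\gamma}\Big).
\end{equation}
We write $h_0(y)=h(y,y)$. Both $d$ and $\gamma$ are fixed, $n$ is sufficiently large, and $c,C$ denote positive constants that do not depend on $n$ and may change from line to line.

Section \ref{seclimit} derives the limit laws for $\gamma\le2$, and Section \ref{secrate} treats the speed of convergence for $\gamma>2$. After some conclusions in Section \ref{secconcl}, four technical propositions are proved in Section \ref{secapp}.

\section{The limit null distribution of $T_{n,\gamma}$ for $\gamma\le2$}\label{seclimit}

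Let $a=a_n$ be the largest solution of
\begin{equation}\label{defa}
nc_da^{d-2}\e^{-a^2/2}=1.
\end{equation}
Thus $a^2\sim2\log n$ and $n\PP(|X|>a)\to1$. The scaling constants are
\[
b_n=\frac1n\Big(\frac\pi\gamma\Big)^{d/2}\e^{a^2/\gamma}\Big(\kappa a^2+\frac d{2\gamma}\Big),\qquad
\sigma_n^2=\frac{\pi^da^{d+4}}{2^{d+2}(d+4)\Gamma(d/2)}.
\]
The order of $b_n$ is $n^{2/\gamma-1}(\log n)^{1+(d-2)/\gamma}$ if $\gamma\ne1$, and $n(\log n)^{d-2}$ if $\gamma=1$. The centring constants are
\[
m_n=\frac{\pi^{(d-1)/2}}{\Gamma(d/2)}\,na^{d-1}\ \text{ if }\gamma=1,\qquad
m_n=\frac{\pi^{d/2}}{2^{d+1}\Gamma(d/2)}\Big(\frac{a^{d+2}}{d+2}+a^d\Big)\ \text{ if }\gamma=2,
\]
and $m_n=0$ otherwise.

To describe the limits, let $\Pi_+$ and $\Pi_-$ be independent Poisson processes on $(0,\infty)$, each with intensity $\frac12v^{-2}\dd v$, and let $\Pi=\Pi_+\cup\Pi_-$. For continuous $f$ with $\int_0^1f^2(v)v^{-2}\dd v<\infty$, the limit
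\[
I_\pm(f)=\lim_{\delta\downarrow0}\Big(\sum_{v\in\Pi_\pm,\,v>\delta}f(v)-\frac12\int_\delta^1f(v)v^{-2}\dd v\Big)
\]
exists in probability. The variable $L=I_+(v)+I_-(v)$ is stable with index $1$. Let $N$ be standard normal and independent of $L$.

\begin{thm}\label{thmlimit}
Under $H_0$, the following holds as $n\to\infty$.
\begin{enumerate}
\item[a)] If $0<\gamma<2$ and $d\ge2$, then
\[
\frac{T_{n,\gamma}-m_n}{b_n}\vertk\sum_{v\in\Pi}v^{2/\gamma}.
\]
The limit is the positive stable law with Laplace transform $\exp(-\Gamma(1-\gamma/2)\lambda^{\gamma/2})$.
\item[b)] If $0<\gamma<2$ and $d=1$, then
\[
\frac{T_{n,\gamma}-m_n}{b_n}\vertk
\begin{cases}
\sum_\pm\big(I_\pm(v^{1/\gamma})-\frac{\gamma}{2(\gamma-1)}\big)^2,&\gamma\ne1,\\[1mm]
\sum_\pm\big(I_\pm(v)^2-I_\pm(v\log v)\big),&\gamma=1.
\end{cases}
\]
\item[c)] If $\gamma=2$, then
\[
\frac{T_{n,2}-m_n}{\sigma_n}\vertk N\ \text{ for }d\le3,\qquad
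\frac{T_{n,2}-m_n}{b_n}\vertk
\begin{cases}\sqrt2N+L&\text{for }d=4,\\ L&\text{for }d\ge5.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{cor}
If $\gamma\le2$, then $T_{n,\gamma}\to\infty$ in probability under $H_0$. Hence the condition $\gamma>2$ in {\rm(\ref{HVthm})} is necessary.
\end{cor}

\noindent{\sc Proof} of Theorem \ref{thmlimit}. Put $W_n^\circ=n^{-1/2}\sum_jZ_{X_j}$ and
\[
v(x)=\e^{(|x|^2-a^2)/2},\qquad V_j=v(X_j),\qquad\Theta_j=X_j/|X_j|,
\]
and define $V$ and $\Theta$ from $X$ in the same way. The directions $\Theta_j$ are uniform on the unit sphere and independent of the $V_j$. We have $n\PP(V>v)\to1/v$. Hence, for each $\delta>0$, the set of those $V_j$ that exceed $\delta$ converges in distribution to $\Pi\cap(\delta,\infty)$. If $d=1$, splitting it according to the sign $\Theta_j$ produces $\Pi_+$ and $\Pi_-$. The tail of $\e^{|X|^2/2}$ is regularly varying with index $-1$, so Karamata's theorem gives
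\begin{equation}\label{karamata}
n\BE[V^q;V\le\delta]\to\frac{\delta^{q-1}}{q-1},\qquad q>1.
\end{equation}

\smallskip\noindent{\it Step 1: the fluctuating part for $\gamma<2$.} Put $z_x=Z_x/\sqrt{nb_n}$ and write
\[
W_n^\circ/\sqrt{b_n}=\sum_{j=1}^nz_{X_j}=\mu_n+G_n,\qquad\text{where }\mu_n=n\BE[z_X;V\le1].
\]
By (\ref{kernel}), we have $\|z_x\|^2\le v(x)^{2/\gamma}$ for $|x|\le a$. For unit vectors $\theta\ne\theta'$ we have $\|z_{a\theta}\|=1$ and $\langle z_{a\theta},z_{a\theta'}\rangle\to0$. If $v(x)$ stays in a compact subset of $(0,\infty)$ and $\theta=x/|x|$, then $|x-a\theta|=O(1/a)$, and (\ref{kernel}) shows that $\|z_x-v(x)^{1/\gamma}z_{a\theta}\|\to0$ uniformly. For $0<\delta<1$ it follows that
\begin{equation}\label{Gn}
G_n=\sum_{j:V_j>\delta}V_j^{1/\gamma}z_{a\Theta_j}-\int_\delta^1v^{1/\gamma-2}\dd v\;\BE z_{a\Theta}+R_{n,\delta}+o_\PP(1),
\end{equation}
where $R_{n,\delta}$ is the centred sum of the $z_{X_j}{\bf1}\{V_j\le\delta\}$. By (\ref{karamata}), $\limsup_n\BE\|R_{n,\delta}\|^2\le C\delta^{2/\gamma-1}$.

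If $d\ge2$, the directions are almost surely distinct. The finitely many $z_{a\Theta_j}$ in (\ref{Gn}) are therefore asymptotically orthonormal, and $\|\BE z_{a\Theta}\|^2=\BE\langle z_{a\Theta_1},z_{a\Theta_2}\rangle\to0$. Letting first $n\to\infty$ and then $\delta\to0$, we get
\begin{equation}\label{Gd2}
\|G_n\|^2\vertk\sum_{v\in\Pi}v^{2/\gamma}.
\end{equation}
If $d=1$, then $\BE z_{a\Theta}=(z_a+z_{-a})/2$, and the same passage to the limit gives
\begin{equation}\label{Gd1}
G_n=G_n^+z_a+G_n^-z_{-a}+o_\PP(1),\qquad(G_n^+,G_n^-)\vertk\big(I_+(v^{1/\gamma}),I_-(v^{1/\gamma})\big),
\end{equation}
where $G_n^\pm=\langle G_n,z_{\pm a}\rangle$.

\smallskip\noindent{\it Step 2: the mean for $\gamma<2$.} Since $Z_x(t)\varphi_d(x)=-\nabla_x(\e^{t^\top x}\varphi_d(x))$, the divergence theorem and (\ref{defa}) yield
\begin{equation}\label{mun}
\sqrt{nb_n}\,\mu_n(t)=-\BE\big[a\Theta\,\e^{at^\top\Theta}\big].
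\end{equation}
Suppose that $\gamma\ne1$. For $|y|=a$, the function $Z_y(t)-(1-1/\gamma)y\e^{t^\top y}=(y/\gamma-t)\e^{t^\top y}$ has the squared norm $(\pi/\gamma)^{d/2}\e^{a^2/\gamma}d/(2\gamma)=o(nb_n)$. Hence
\[
\mu_n=-\frac\gamma{\gamma-1}\BE z_{a\Theta}+o(1).
\]
Together with (\ref{Gd2}) and (\ref{Gd1}), this gives a) and b) for $\gamma\neq 1$, with $\|W_n^\circ\|^2$ in place of $T_{n,\gamma}$.

Now let $\gamma=1$. By (\ref{mun}) and (\ref{defa}),
\[
b_n\|\mu_n\|^2=nc_d^2\pi^{d/2}a^{2d-2}\,\BE\big[\vartheta\,\e^{-a^2(1-\vartheta)/2}\big],\qquad\vartheta=\Theta_1^\top\Theta_2.
\]
For $d=1$ the expectation is $(1-\e^{-a^2})/2$. For $d\ge2$, the density of $\vartheta$ is proportional to $(1-w^2)^{(d-3)/2}$, and by Watson's lemma the expectation equals $2^{d-2}\pi^{-1/2}\Gamma(d/2)a^{1-d}(1+O(a^{-2}))$. Since $b_n$ is of the order $na^{2d-4}$, in both cases $b_n\|\mu_n\|^2=m_n+o(b_n)$. Consequently,
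\begin{equation}\label{crit1}
(\|W_n^\circ\|^2-m_n)/b_n=\|G_n\|^2+2\langle\mu_n,G_n\rangle+o(1).
\end{equation}
For $|y|=a$ we have $y^\top(x-y)=\log v(x)-|x-y|^2/2$. Thus (\ref{mun}) and a Gaussian integration give
\[
\langle\mu_n,z_x\rangle=-\frac{v(x)}d\,\BE\Big[\Big(\log v(x)-\frac{|x-a\Theta|^2}2\Big)\e^{-|x-a\Theta|^2/4}\Big].
\]
The modulus of this expression is at most $C\rho_nv(x)(1+|\log v(x)|)$, where $\rho_n=\sup_x\BE\e^{-|x-a\Theta|^2/5}\le1$. In particular,
\[
\BE\langle\mu_n,R_{n,\delta}\rangle^2\le C\rho_n^2\,n\BE[V^{3/2};V\le\delta].
\]
If $d\ge2$, then $\rho_n\to0$, and these two bounds imply $\langle\mu_n,G_n\rangle=o_\PP(1)$. If $d=1$, then $2\langle\mu_n,z_x\rangle=-v(x)\log v(x)+o(1)$, uniformly for $v(x)$ in compact subsets of $(0,\infty)$. Splitting at $\delta$ as in (\ref{Gn}) and using (\ref{karamata}), we obtain $2\langle\mu_n,G_n\rangle\vertk-\sum_\pm I_\pm(v\log v)$, jointly with (\ref{Gd1}). So (\ref{crit1}) has the asserted limit in each dimension.

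For each $\gamma<2$ we have found that $\|W_n^\circ\|=O_\PP(a\sqrt{b_n})$. Proposition \ref{propres} therefore gives $T_{n,\gamma}-\|W_n^\circ\|^2=o_\PP(b_n)$, and a) and b) follow.

\smallskip\noindent{\it Step 3: a decomposition for $\gamma=2$.} For $r=a\pm1$, put
\[
Z_x^r=Z_x{\bf1}\{|x|\le r\}-\BE[Z_X;|X|\le r],\qquad J_n^r=\frac1n\sum_{j\ne k}\langle Z^r_{X_j},Z^r_{X_k}\rangle.
\]
Integration in polar coordinates gives $m_n=\BE[h_0(X);|X|\le a]$ and $\BE\|Z_X^r\|^2=O(a^{d+2})$. Moreover, $\BE\|Z_X\|<\infty$ and $\BE Z_X=0$, so that
\[
\sqrt n\,\big\|\BE[Z_X;|X|\le a+1]\big\|\le\sqrt n\,\BE\big[\|Z_X\|;|X|>a+1\big]\le a^C\e^{-a/2}.
\]
With probability tending to one, $|X_j|\le a+1$ for all $j\le n$. Using Proposition \ref{propres}, we conclude that
\begin{equation}\label{dec2}
T_{n,2}=J_n^{a+1}+\frac1n\sum_{j=1}^nh_0(X_j)+O_\PP(a^{d/2+1}).
\end{equation}
The remainder is $o_\PP(\sigma_n)$. Since $h_0(X_j)/(nb_n)=V_j(|X_j|^2+d)/(a^2+d)$, we have
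\begin{equation}\label{Ln}
L_n:=\frac1{b_n}\Big(\frac1n\sum_{j=1}^nh_0(X_j)-m_n\Big)=\sum_{j:V_j>\delta}V_j-\log\frac1\delta+R'_{n,\delta}+o_\PP(1),
\end{equation}
where $\limsup_n\BE (R'_{n,\delta})^2\le\delta$ by (\ref{karamata}). Hence $L_n\vertk L$.

\smallskip\noindent{\it Step 4: the off-diagonal part.} By (\ref{kernel}),
\begin{equation}\label{schur}
\sqrt{\varphi_d(x)\varphi_d(y)}\,h(x,y)=2^{-d}\e^{-|x-y|^2/8}\Big(\frac{|x+y|^2}{16}-\frac{|x-y|^2}4+\frac d4\Big).
\end{equation}
For both $r=a-1$ and $r=a+1$, this implies
\[
2\,\BE\big[h^2(X_1,X_2);|X_1|,|X_2|\le r\big]\sim2\cdot4^{-d}(4\pi)^{d/2}\int_{|x|\le r}\frac{|x|^4}{16}\dd x\sim\sigma_n^2.
\]
The kernel $\langle Z_x^r,Z_y^r\rangle$ arises from $h(x,y){\bf1}\{|x|,|y|\le r\}$ by centring in both variables. This operation is an orthogonal projection in $L^2$, and for $r=a+1$ it changes the kernel by $o(1)$ in $L^2$, see Step 3. It follows that $J_n^{a+1}-J_n^{a-1}=o_\PP(\sigma_n)$, and that $\psi(x,y)=\langle Z_x^{a-1},Z_y^{a-1}\rangle$ satisfies $2\BE\psi^2\sim\sigma_n^2$. Here and below, $\psi$ under an expectation means $\psi(X_1,X_2)$.

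Let $A$ be the integral operator with kernel $\psi$ on $L^2(\varphi_d(x)\dd x)$. By Theorem 3.3 of \cite{DP}, a quantitative form of de Jong's theorem, a standardized degenerate $U$-statistic with a symmetric kernel $\psi$ depending on $n$ is asymptotically standard normal if
\[
{\rm tr}\,A^4+n^{-1}\BE\big[(\BE[\psi^2|X_1])^2\big]+n^{-2}\BE\psi^4=o\big((\BE\psi^2)^2\big).
\]
Schur's test and (\ref{schur}) show that the operator norm of $A$ is $O(a^2)$. Hence ${\rm tr}\,A^4\le Ca^4\sigma_n^2=o(\sigma_n^4)$. The other two terms tend to zero, because $|\psi(x,y)|\le\|Z_x^{a-1}\|\,\|Z_y^{a-1}\|$ and
\[
n^{-1}\BE\|Z_X^{a-1}\|^4\le n^{-1}a^C\e^{(a-1)^2/2}\le a^C\e^{-a}.
\]
Thus $J_n^{a-1}/\sigma_n\vertk N$.

To obtain joint convergence, replace each $X_j$ with $V_j>\delta$ by an independent draw from the law of $X$ given $V\le\delta$. The new sample is independent of $\sum_{j:V_j>\delta}V_j$. The replacement concerns $O_\PP(1)$ of the vectors $Z_{X_j}^{a-1}$. Their norms are at most $\BE\|Z_X\|$ before the replacement and $O_\PP(1)$ after it. Since $\|n^{-1/2}\sum_jZ^{a-1}_{X_j}\|=O_\PP(a^{d/2+1})$, the statistic $J_n^{a-1}$ changes by $o_\PP(1)$. Letting $\delta\to0$ in (\ref{Ln}), we get $(J_n^{a-1}/\sigma_n,L_n)\vertk(N,L)$. Finally, $\sigma_n/b_n$ tends to $\infty$ if $d\le3$, to $\sqrt2$ if $d=4$, and to $0$ if $d\ge5$. Now c) follows from (\ref{dec2}). \bewend

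\section{The speed of convergence for $\gamma>2$}\label{secrate}

In this section $\gamma>2$. For $x\in\RR$ and $z\in\HH$, put
\[
F_n(x)=\PP(T_{n,\gamma}\le x),\qquad F(x;z)=\PP(\|W+z\|^2\le x),\qquad F(x)=F(x;0).
\]
By Proposition \ref{propF}, $F(x;z)$ is smooth in both arguments.

Let $p=d(d+3)/2$, and let $u(y)\in\RR^p$ be the vector of the orthonormal Hermite polynomials of degrees one and two in $y\in\RR^d$. The vector $\wZ_X$ is centred and uncorrelated with $u(X)$, see (\ref{hermite}) below. Hence the random elements
\[
\omega=(\wZ_X,u(X)),\qquad\omega^\circ=(W,N_p)
\]
of $\HH\oplus\RR^p$ have the same mean and covariance, where $N_p$ is standard normal in $\RR^p$ and independent of $W$. Writing $D^k$ for the $k$th Fr\'echet derivative, we define, for $\gamma>4$ and $k=3,4$,
\[
\mathcal K_kg=\BE\,D^kg[\omega,\ldots,\omega]-\BE\,D^kg[\omega^\circ,\ldots,\omega^\circ],\qquad\mathcal L=\frac{\mathcal K_4}{24}+\frac{\mathcal K_3^2}{72}.
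\]

\begin{thm}\label{thmrate}
Under $H_0$, for each $d\ge1$ and each $\gamma>2$,
\[
\sup_{x\in\RR}\big|F_n(x)-F(x)-\varepsilon_n\Psi(x)\big|=o(\varepsilon_n).
\]
The function $\Psi$ is bounded and not identically zero, and $\varepsilon_n$ and $\Psi$ are as follows.
\begin{enumerate}
\item[a)] If $2<\gamma<4$, then
\begin{align*}
\varepsilon_n&=c_d\big(\kappa(\pi/\gamma)^{d/2}\big)^{\gamma/2}(\gamma\log n)^{(d+\gamma)/2-1}\,n^{1-\gamma/2},\\
\Psi(x)&=\frac\gamma2\int_0^\infty\big(F(x-v)-F(x)+vF'(x)\big)v^{-1-\gamma/2}\dd v.
\end{align*}
\item[b)] If $\gamma=4$, then $\displaystyle\varepsilon_n=\frac{81c_d(\pi/2)^d}{32(d+4)}\,\frac{(\log n)^{2+d/2}}n$ and $\Psi=F''$.
\item[c)] If $\gamma>4$, then $\varepsilon_n=1/n$ and $\Psi(x)=\mathcal L\big[(F(x;z)-F(x))\e^{-|w|^2/2}\big]$, evaluated at $(z,w)=0$.
\end{enumerate}
\end{thm}

\begin{cor}
We have $\varepsilon_n^{-1}\sup_x|F_n(x)-F(x)|\to\sup_x|\Psi(x)|\in(0,\infty)$. The test that rejects $H_0$ if $T_{n,\gamma}$ exceeds the $(1-\alpha)$-quantile $x_\alpha$ of $F$ has the size $\alpha-\varepsilon_n\Psi(x_\alpha)+o(\varepsilon_n)$.
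\end{cor}

\noindent{\sc Proof} of Theorem \ref{thmrate}. The scaled residuals are distributed like the sample, conditioned on $U_n:=n^{-1/2}\sum_ju(X_j)$ being zero. We use a smoothed form of this classical fact to return to independent summands, and we then replace these summands by Gaussian ones.

Put $\chi=h_0(X)/n$ and $\tau_n=n\PP(\chi>1)$. From (\ref{kernel}) and $\PP(|X|>r)\sim c_dr^{d-2}\e^{-r^2/2}$ we get
\begin{equation}\label{tail}
\PP(h_0(X)>v)\sim c_d\big(\kappa(\pi/\gamma)^{d/2}\big)^{\gamma/2}(\gamma\log v)^{(d+\gamma)/2-1}v^{-\gamma/2},\qquad v\to\infty.
\end{equation}
Thus $\tau_n\sim\varepsilon_n$ if $\gamma<4$, and $\tau_n=o(\varepsilon_n)$ if $\gamma\ge4$. We also have $\|\omega\|^2\le Ch_0(X)$, so that $\BE\|\omega\|^q<\infty$ for $q<\gamma$.

Fix $K\ge1$. Constants may depend on $K$ unless stated otherwise. Put
\[
\zeta=n^{-1/2}\big(\wZ_X{\bf1}\{\chi\le K\},u(X)\big),\qquad\eta=n^{-1/2}\omega^\circ.
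\]
On functions of $\xi=(z,w)\in\HH\oplus\RR^p$, define the commuting operators
\[
\sP g(\xi)=\BE g(\xi+\zeta),\qquad\sQ g(\xi)=\BE g(\xi+\eta),\qquad\sA=\sP-\sQ.
\]
Let $\rho$ be the density of ${\rm N}_p(0,n^{-18}{\rm I}_p)$ and $\Phi$ the standard normal distribution function. For $x\in\RR\cup\{\infty\}$, put
\begin{equation}\label{deff}
f_x(z,w)=\Phi\big(n^3(x-\|z\|^2)\big)\rho(w),\qquad g_x(z,w)=F(x;z)\varphi_p(w),
\end{equation}
where the first factors equal $1$ if $x=\infty$. Steps 1 to 3 give an expansion of
\[
\widetilde F_n(x)=\sP^nf_x(0)/\sP^nf_\infty(0),
\]
and Step 4 compares $\widetilde F_n$ with $F_n$. All error terms are uniform in $x$.

\smallskip\noindent{\it Step 1: Bergstr\"om's expansion.} Call a family of smooth functions $g$ {\em regular} if, for each $k\ge0$, a bound $\|D^kg(\xi)\|\le C_k(1+\|\xi\|)^{C_k}$ holds uniformly over the family. Our families are indexed by $x$ and $n$. Put $\beta_n=n^{-1/2}+\tau_n+n\BE\|\zeta\|^3$. We claim that
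\begin{equation}\label{Areg}
(n/\beta_n)\,\sA g\ \text{ is regular whenever $g$ is regular.}
\end{equation}
To see this, expand $D^kg$ to the second order. The linear and quadratic terms would cancel if $\zeta$ were $\omega/\sqrt n$. The truncation changes them by at most $C(1+\|\xi\|)^C\BE[\chi;\chi>K]$, and $n\BE[\chi;\chi>K]=O(\tau_n)$ by (\ref{tail}). The first component of $\zeta$ is bounded, and $u(X)$ and $\omega^\circ$ have all moments. So the remainders are at most $C(1+\|\xi\|)^C(\BE\|\zeta\|^3+n^{-3/2})$, and (\ref{Areg}) follows.

If $\gamma>3$, then $\beta_n=O(n^{-1/2})$. If $\gamma\le3$, then $\beta_n=O(n^{1-q/2})$ for each $q\in(2,\gamma)$. In particular,
\begin{equation}\label{beta}
\beta_n^2=o(\varepsilon_n)\qquad\text{if }\gamma\le4.
\end{equation}
Three applications of the telescoping formula for $\sP^j-\sQ^j$ give
\[
\sP^n=\sQ^n+n\sA\sQ^{n-1}+\binom n2\sA^2\sQ^{n-2}+\sA^3\sum_{i=0}^{n-3}\binom{n-1-i}2\sP^i\sQ^{n-3-i}.
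\]
By Proposition \ref{propsmooth}, the functions $\sP^i\sQ^jf_x$ with $n-3\le i+j\le n$ form a regular family. By Taylor's formula, $n(\sQ^{n-k}f_x-\sQ^nf_x)$ is then regular for $k=1,2$. Since
\[
\sQ^nf_x(z,w)=\BE F(x+n^{-3}N;z)\,\BE\varphi_p(w+n^{-9}N_p),
\]
Proposition \ref{propF} shows that $g_x$ and $n^3(\sQ^nf_x-g_x)$ are regular as well. Therefore
\begin{equation}\label{berg}
\sP^nf_x(0)=g_x(0)+n\sA g_x(0)+\binom n2\sA^2g_x(0)+O(\beta_n^3).
\end{equation}
The function $g_x$ is even, so its derivatives of odd order vanish at $0$.

\smallskip\noindent{\it Step 2: the case $\gamma>4$.} Now $n\BE[\chi^2;\chi>K]$ and $n\BE\|\zeta\|^5$ are both $o(1/n)$. Carrying the expansion that proved (\ref{Areg}) to the fourth order, we find for regular $g$ that
\[
n\sA g-\frac{\mathcal K_3g}{6\sqrt n}-\frac{\mathcal K_4g}{24n}
\]
is $o(1/n)$ times a regular family. Since $\mathcal K_3g_x(0)=0$, (\ref{berg}) becomes $\sP^nf_x(0)=g_x(0)+n^{-1}\mathcal Lg_x(0)+o(1/n)$. Dividing by the same expansion for $x=\infty$ yields $\widetilde F_n=F+\Psi/n+o(1/n)$.

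\smallskip\noindent{\it Step 3: the case $\gamma\le4$.} Write $g_x(\xi)=g_x(0)+q_x(\xi)+r_x(\xi)$, where $q_x(\xi)=\frac12D^2g_x(0)[\xi,\xi]$ and $|r_x(\xi)|\le C\|\xi\|^4(1+\|\xi\|)^C$. We have $\BE q_x(\eta)=\BE q_x(\omega/\sqrt n)$ and $n\BE r_x(\eta)=O(1/n)$. On $\{\chi>K\}$, we have $g_x(\zeta)-g_x(0)=O(|u(X)|^2/n)=o(\chi)$. Hence
\begin{equation}\label{Ag}
n\sA g_x(0)=n\BE\big[r_x(\omega/\sqrt n);\chi\le K\big]-n\BE\big[q_x(\omega/\sqrt n);\chi>K\big]+o(\varepsilon_n).
\end{equation}

Write $\omega/\sqrt n=\sqrt\chi\,(z,w)$ with $(z,w)=\omega/\sqrt{h_0(X)}$. As $|X|\to\infty$, we have $w\to0$ and $\|z\|\to1$. Moreover, $z\to0$ weakly, because $|\wZ_X(t)|\le C\e^{C|X|}$ for $t$ in a bounded set. By Proposition \ref{propF} c), the even function $\lambda\mapsto g_x(\lambda z,\lambda w)$ and its first four derivatives converge to those of $\varphi_p(0)F(x-\lambda^2)$, uniformly in $x$ and $\lambda^2\le K$. Put $R_x(v)=F(x-v)-F(x)+vF'(x)$. Taylor's formula gives
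\begin{align*}
r_x(\omega/\sqrt n)&=\varphi_p(0)R_x(\chi)+o(1)\chi^2\qquad\text{on }\{\chi\le K\},\\
q_x(\omega/\sqrt n)&=-\varphi_p(0)F'(x)\chi+o(1)\chi.
\end{align*}
Here the factors $o(1)$ are bounded and tend to zero as $|X|\to\infty$, uniformly in $n$ and $x$.

If $\gamma<4$, then $n\BE[\chi^2;\chi\le K]=O(\varepsilon_n)$ by (\ref{tail}). If $\gamma=4$, the event $\{\chi\le\delta\}$ has the form $\{|X|\le r\}$ with $r^2\sim4\log n$, and so
\begin{equation}\label{four}
n\BE[\chi^2;\chi\le\delta]\sim\frac1n\Big(\frac\pi4\Big)^d\frac{81}{256}\,c_d\,\frac{(4\log n)^{2+d/2}}{d+4}=2\varepsilon_n\qquad\text{for each }\delta>0.
\end{equation}
In both cases, $n\BE[\chi^2;|X|\le M]=O(1/n)=o(\varepsilon_n)$ for fixed $M$. Thus the terms with the factor $o(1)$ contribute $o(\varepsilon_n)$ to (\ref{Ag}). The same argument applies to $x=\infty$, with $F\equiv1$. From (\ref{beta}) and (\ref{berg}) we obtain
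\begin{equation}\label{lead}
\widetilde F_n(x)=F(x)+n\BE[R_x(\chi);\chi\le K]+F'(x)\,n\BE[\chi;\chi>K]+o(\varepsilon_n).
\end{equation}

The functions $R_x(v)/v^2$ are uniformly bounded and equicontinuous on $[0,K]$, with value $F''(x)/2$ at $v=0$. If $\gamma=4$, (\ref{four}) and $\tau_n=o(\varepsilon_n)$ therefore give $\widetilde F_n=F+\varepsilon_nF''+o(\varepsilon_n)$. If $\gamma<4$, (\ref{tail}) and Karamata's theorem show that the sum of the two middle terms of (\ref{lead}), divided by $\varepsilon_n$, converges uniformly to
\[
\frac\gamma2\int_0^KR_x(v)v^{-1-\gamma/2}\dd v+\frac\gamma2F'(x)\int_K^\infty v^{-\gamma/2}\dd v.
\]
This differs from $\Psi(x)$ by at most $K^{-\gamma/2}$. For each $\gamma>2$ we have now shown that
\begin{equation}\label{tildeF}
\limsup_{n\to\infty}\ \varepsilon_n^{-1}\sup_x\big|\widetilde F_n(x)-F(x)-\varepsilon_n\Psi(x)\big|\le K^{-\gamma/2}.
\end{equation}

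\smallskip\noindent{\it Step 4: return to the scaled residuals.} We use two classical consequences of the polar decomposition of a Gaussian matrix. First, $(Y_{n,1},\ldots,Y_{n,n})$ is independent of $(\overline X_n,S_n)$, and hence of $U_n$. Second, $Y_{n,1}$ has a density proportional to $(1-|y|^2/(n-1))_+^{(n-d-3)/2}$. This density is at most $C_0\varphi_d(y)$, where $C_0$ depends only on $d$.

Let $\PP^*$ be the probability measure with density $\rho(U_n)/\BE\rho(U_n)$ with respect to $\PP$. By independence, the scaled residuals have the same joint law under $\PP^*$ as under $\PP$. In particular, $F_n(x)=\PP^*(T_{n,\gamma}\le x)$. By (\ref{berg}), $\BE\rho(U_n)=\sP^nf_\infty(0)\to\varphi_p(0)$. Hence the event
\[
E_n=\Big\{|U_n|\le n^{-8},\ \max_j|Y_{n,j}|^2\le8\log n\Big\}
\]
has $\PP^*$-probability $1-O(n^{-2})$. Since $X_j=\overline X_n+S_n^{1/2}Y_{n,j}$, we have $\max_j|X_j-Y_{n,j}|\le n^{-8}$ on $E_n$.

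The relations $\sum_jY_{n,j}=0$ and $\sum_jY_{n,j}Y_{n,j}^\top=n{\rm I}_d$ imply $W_n=n^{-1/2}\sum_j\wZ_{Y_{n,j}}$. For $|y|^2\le8\log n+1$, the norms of $\wZ_y$ and of its derivative with respect to $y$ are at most $n^2$, by (\ref{deriv}) below and $\gamma>2$. Thus, on $E_n$,
\[
\Big|T_{n,\gamma}-\Big\|\frac1{\sqrt n}\sum_{j=1}^n\wZ_{X_j}\Big\|^2\Big|\le n^{-2}.
\]
The inequality $h_0(y)>Kn$ means $|y|>r_n$ for some $r_n=O(\sqrt{\log n})$. So the $\PP^*$-probability that $E_n$ occurs and some $\wZ_{X_j}$ is affected by the truncation is at most
\[
n\PP(|Y_{n,1}|>r_n-n^{-8})\le(C_0+o(1))\,n\PP(\chi>K)=(C_0K^{-\gamma/2}+o(1))\tau_n.
\]
By definition, $\widetilde F_n(x)$ is the $\PP^*$-expectation of $\Phi(n^3(x-\|z\|^2))$, with $z$ the truncated sum. It follows that
\[
\widetilde F_n(x-2n^{-2})-\delta_n\le F_n(x)\le\widetilde F_n(x+2n^{-2})+\delta_n,\qquad\delta_n=(C_0K^{-\gamma/2}+o(1))\varepsilon_n.
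\]
By Proposition \ref{propF}, $F$ and $\Psi$ are bounded and Lipschitz continuous. Combining the last display with (\ref{tildeF}) and letting $K\to\infty$ proves the expansion.

\smallskip\noindent{\it Step 5: $\Psi$ is not identically zero.} If $\gamma<4$, Fubini's theorem gives
\[
\int_0^\infty\e^{-x}\Psi(x)\dd x=\int_0^\infty\e^{-x}F(x)\dd x\cdot\frac\gamma2\int_0^\infty(\e^{-v}-1+v)v^{-1-\gamma/2}\dd v>0.
\]
If $\gamma=4$, the claim holds because $F$ is not affine. The case $\gamma>4$ is Proposition \ref{propnonzero}. \bewend

\begin{rem}
For $\gamma=2.5$ and $d=2$, the rate $\varepsilon_n$ is proportional to $n^{-1/4}(\log n)^{5/4}$, which increases up to $n\approx148$. This is in line with the slow convergence seen in Table 2 of \cite{HV}.
\end{rem}

\section{Conclusion}\label{secconcl}

Together with (\ref{HVthm}), Theorem \ref{thmlimit} provides a non-degenerate limit null distribution of $T_{n,\gamma}$ for all $\gamma>0$ and $d\ge1$. Theorem \ref{thmrate} shows that the extreme observations, which determine the limit for $\gamma<2$, still determine the error for $2<\gamma\le4$. The Kolmogorov distance in (\ref{HVthm}) is $O(1/n)$ if and only if $\gamma>4$, and it is never $o(1/n)$. This lends theoretical support to the value $\gamma=5$, which Henze and Visagie recommended because of its simulated power.

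\section{Appendix: Technical proofs}\label{secapp}

\begin{prop}\label{propres}
If $\gamma>1$, then $\|W_n-W_n^\circ\|=O_\PP(1)$. If $0<\gamma<2$, then $\|W_n-W_n^\circ\|=O_\PP(n^{-c}\sqrt{b_n})$ for some $c>0$.
\end{prop}

\noindent{\sc Proof.} Each partial derivative of order $k\ge 0$ with respect to $y$ satisfies
\begin{equation}\label{deriv}
\|\partial^kZ_y\|\le C_k(1+|y|)^{k+1}\e^{|y|^2/(2\gamma)}.
\end{equation}
Uniformly in $j\le n$, we have $|Y_{n,j}-X_j|\le O_\PP(n^{-1/2})(1+|X_j|)$ and $|X_j|^2=O_\PP(\log n)$. The mean value theorem gives
\[
\|W_n-W_n^\circ\|\le O_\PP(1)\cdot\frac1n\sum_{j=1}^n(1+|X_j|)^3\e^{|X_j|^2/(2\gamma)}.
\]
The summands have finite moments of each order $q<\gamma$. So the average is $O_\PP(1)$ if $\gamma>1$. If $\gamma\le1$, it is $O_\PP(n^{1/q-1})$ for each $q<\gamma$, by subadditivity of the $q$th power. It remains to note that $\sqrt{b_n}=n^{1/\gamma-1/2+o(1)}$. \bewend

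\medskip
From now on $\gamma>2$.

\begin{prop}\label{propF}
\begin{enumerate}
\item[a)] The vectors $\partial\wZ_y/\partial y_1$, $y\in\RR^d$, span an infinite-dimensional space, and $\Sigma$ has infinite rank.
\item[b)] $F(x;z)$ is infinitely differentiable in $(x,z)$. Each derivative is bounded by a polynomial in $\|z\|$, uniformly in $x$.
\item[c)] If $\|z\|\to1$ and $z\to0$ weakly, then $F(x;\lambda z)-F(x-\lambda^2)$ and each of its derivatives with respect to $\lambda$ tend to zero, uniformly for $x\in\RR$ and bounded $\lambda$.
\end{enumerate}
\end{prop}

\noindent{\sc Proof.} a) The first coordinate of $\partial Z_y(t)/\partial y_1$ is $\e^{t^\top y}(1+t_1y_1-t_1^2)$. These functions of $t$ are linearly independent for distinct $y$, and all $Z_y-\wZ_y$ lie in one finite-dimensional space. This proves the first claim. If $\Sigma z=0$, then $\langle z,\wZ_y\rangle=0$ for all $y$, so $z$ is orthogonal to all $\partial\wZ_y/\partial y_1$. This proves the second claim.

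b) and c) Let $\lambda_j$ be the eigenvalues of $\Sigma$. By a), the characteristic function $\widehat F(s)=\prod_j(1-2\ii s\lambda_j)^{-1/2}$ of $\|W\|^2$ decreases faster than any power of $|s|$. Put $B_s=\ii s({\rm I}-2\ii s\Sigma)^{-1}$, and extend $\langle\cdot,\cdot\rangle$ bilinearly. The characteristic function of $\|W+z\|^2$ is $\widehat F(s)\exp\langle B_sz,z\rangle$. Hence
\begin{equation}\label{inv}
F(x;z)-F(x)=-\frac1{2\pi\ii}\int_\RR\e^{-\ii sx}\widehat F(s)\,\frac{\exp\langle B_sz,z\rangle-1}s\dd s.
\end{equation}
Since $\|B_s\|\le|s|$ and ${\rm Re}\langle B_sz,z\rangle\le0$, we may differentiate under the integral sign, which gives b). The operator $B_s-\ii s{\rm I}$ is compact. In the situation of c) we thus have $\langle B_sz,z\rangle\to\ii s$, and the assertion follows by dominated convergence. \bewend

\begin{prop}\label{propsmooth}
For $f_x$ given in {\rm(\ref{deff})} and each $k\ge0$, there are $C$ and $n_0$ such that
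\[
\|D^k\sP^i\sQ^jf_x(\xi)\|\le C(1+\|\xi\|)^C
\]
for all $n\ge n_0$, $n-3\le i+j\le n$, $x\in\RR\cup\{\infty\}$ and $\xi\in\HH\oplus\RR^p$.
\end{prop}

\noindent{\sc Proof.} We have $\sP^i\sQ^jf_x(\xi)=\BE f_x(R+\xi)$, where $R$ is a sum of independent copies of $\zeta$ and $\eta$. In this proof, a prime denotes the component in $\HH$. We know that $\|\zeta'\|\le C$, $\BE\|\zeta'\|^2\le C/n$ and $\|\BE\zeta'\|\le C/n$. For independent centred $\xi_j$ in a Hilbert space and $q\ge2$, Rosenthal's inequality (see \cite{Pi}) states that
\[
\BE\Big\|\sum_j\xi_j\Big\|^q\le C_q\Big(\sum_j\BE\|\xi_j\|^q+\Big(\sum_j\BE\|\xi_j\|^2\Big)^{q/2}\Big).
\]
Thus any sum $A$ of $m$ of the terms of $R$ satisfies
\begin{equation}\label{mom}
\BE\|A'\|^2\le Cm/n,\qquad\BE\|A'\|^q\le C_q\quad\text{for each }q\ge2.
\end{equation}
Put $G(z,w)=\exp(\ii s\|z\|^2+\ii\theta^\top w)$. We shall prove that, for each integer $l\ge1$ and $|s|,|\theta|\le n^{10}$,
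\begin{align}
\|D^k\BE G(R+\xi)\|&\le C(1+\|\xi\|)^C(1+|s|)^{k+l}(1+|\theta|)^{k-l/40},\label{dtheta}\\
\|D^k\BE G(R+\xi)\|&\le C(1+\|\xi\|)^C(1+|\theta|)^k(1+|s|)^{k-l}.\label{ds}
\end{align}

\smallskip\noindent{\it Proof of {\rm(\ref{dtheta})}.} By (\ref{mom}), we may assume that $|\theta|\ge1$. A $k$th derivative of $G$ in unit directions is a sum of terms $\phi(z)\e^{\ii\theta^\top w}$ with coefficients $O(|\theta|^k)$, where $\phi$ is a directional derivative of $\e^{\ii s\|z\|^2}$ of order at most $k$. Let $A_1,\ldots,A_l$ be sums over disjoint groups of $m=\lceil n|\theta|^{-1/20}/(2l)\rceil$ terms of $R$. Consider the $l$-fold difference
\[
\Delta=\sum_{I\subset\{1,\ldots,l\}}(-1)^{|I|}\phi\Big(R'+\xi'-\sum_{i\in I}A_i'\Big).
\]
It satisfies
\[
|\Delta|\le C(1+|s|)^{k+l}\Big(1+\|R'+\xi'\|+\sum_i\|A_i'\|\Big)^{k+l}\prod_i\|A_i'\|.
\]
The Cauchy--Schwarz inequality, independence and (\ref{mom}) give $\BE|\Delta|\le C(1+\|\xi\|)^C(1+|s|)^{k+l}|\theta|^{-l/40}$.

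Now multiply $\Delta$ by the factor $\e^{\ii\theta^\top w}$, evaluated at $R+\xi$, and take expectations. The term with $I=\emptyset$ is the one to be estimated. If $i\in I$, the value of $\phi$ does not depend on the $i$th group, so the characteristic function of the $\RR^p$-component of $A_i$ splits off. Diagonalizing the quadratic polynomial $\theta^\top u(X)$ shows that
\[
|\BE\exp(\ii\theta^\top u(X)/\sqrt n)|\le\exp(-c\min(1,|\theta|^2/n)),
\]
and the same bound holds for $N_p$. Since $\min(n,|\theta|^2)\ge|\theta|^{1/10}$, the factor that splits off has modulus at most $\exp(-c|\theta|^{1/20})$. This proves (\ref{dtheta}).

\smallskip\noindent{\it Proof of {\rm(\ref{ds})}.} We may assume that $|s|\ge1$. Select $k+1$ disjoint groups of $2m$ terms of $R$, all with the same law, where $m\ge cn$. A $k$th derivative of $G$ in unit directions is $G$ times a polynomial of degree at most $k$ in linear functionals of $z$, with coefficients $O((|s|+|\theta|)^k)$. Split $R'+\xi'$ into the $k+1$ group sums and the rest, and multiply out. Each resulting monomial omits some group. Write the sum over that group as $A+B$, with $m$ terms each, and condition on all other terms. In view of (\ref{mom}), it suffices to show that $\sup_{\xi,\theta}|\BE G(A+B+\xi)|\le C|s|^{-l}$.

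Let $\overline A$ be the difference of two independent copies of $A'$, independent of $B$. The Cauchy--Schwarz inequality, applied as in \cite{Go}, gives
\begin{equation}\label{symm}
|\BE G(A+B+\xi)|^2\le\BE\big|\BE[G(A+B+\xi)\,|\,B]\big|^2\le\BE\big|\BE\big[\e^{2\ii s\langle\overline A,B'\rangle}\,\big|\,\overline A\big]\big|.
\end{equation}
If the terms are copies of $\eta$, the right-hand side equals $\prod_j(1+8(m/n)^2s^2\lambda_j^2)^{-1/2}$, and Proposition \ref{propF} a) yields the claim.

Suppose that the terms are copies of $\zeta$. Fix $q\ge2$ and points $y^{(1)},\ldots,y^{(q)}$ at which the values $v_1,\ldots,v_q$ of $\partial\wZ_y/\partial y_1$ are linearly independent. Fix an open ball containing these points. For large $n$, the truncation has no effect if $X$ lies in this ball. For $t\in\RR^q\setminus\{0\}$, the function $y\mapsto\langle\sum_it_iv_i,\wZ_y\rangle$ is not constant on the ball, since otherwise $\sum_it_iv_i$ would be orthogonal to each $v_i$. For independent copies $\psi_1,\psi_2$ of a real random variable, we have $1-|\BE\e^{\ii\psi_1}|^2=\BE[1-\cos(\psi_1-\psi_2)]$. Restricting this expectation to the ball, we obtain
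\[
1-\Big|\BE\exp\Big(\ii\sum_it_i\langle v_i,\zeta'\rangle\Big)\Big|^2\ge c|t|^2/n,\qquad|t|\le c\sqrt n.
\]
So the characteristic function of $(\langle v_i,\overline A\rangle)_{i\le q}$ is at most $\e^{-c|t|^2}$ in this range.

Put $\delta=|s|^{-1/(40(d+3))}$, so that $1/\delta\le n^{1/16}$. By Esseen's inequality \cite{Es}, the probability that a random vector in $\RR^q$ falls into a cube of side $2\delta$ is at most $C\delta^q$ times the integral of the modulus of its characteristic function over $[-1/\delta,1/\delta]^q$. Together with (\ref{mom}), this shows that, outside an event of probability at most $C\delta^q$,
\[
\|\overline A\|\le1/\delta\qquad\text{and}\qquad|\langle v_i,\overline A\rangle|\ge\delta\ \text{ for some }i.
\]
Fix such a value of $\overline A$, and put $\psi(y)=\langle\overline A,\wZ_y\rangle$. The second derivatives of $\psi$ are $O(1/\delta)$ on the ball. Hence, on a cube of side $c\delta^2$ around $y^{(i)}$, the ratio of $\partial\psi/\partial y_1$ to $\langle v_i,\overline A\rangle$ lies in $[1/2,2]$. Changing variables in $y_1$, we see that the law of $\sqrt n\langle\overline A,\zeta'\rangle$ dominates $c\delta^{2d}$ times a mixture of uniform distributions on intervals of length at least $c\delta^3$. It follows that
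\[
\big|\BE\big[\e^{2\ii s\langle\overline A,B'\rangle}\,\big|\,\overline A\big]\big|\le\big(1-c\delta^{2d}\min(1,s^2\delta^6/n)\big)^m\le\exp(-c\delta^{2d+6}|s|^{1/10})=\exp(-c|s|^{1/20}).
\]
Thus (\ref{symm}) is at most $C\delta^q+\exp(-c|s|^{1/20})$. Since $q$ is arbitrary, (\ref{ds}) follows.

\smallskip\noindent{\it Fourier inversion.} Choose $l$ large in (\ref{dtheta}), then a much larger $l$ in (\ref{ds}), and take the geometric mean. For $|s|,|\theta|\le n^{10}$, this gives
\begin{equation}\label{joint}
\|D^k\BE G(R+\xi)\|\le C(1+\|\xi\|)^C(1+|s|)^{-2}(1+|\theta|)^{-p-1}.
\end{equation}
We insert into $f_x$ the representations
\begin{align*}
\rho(w)&=(2\pi)^{-p}\int_{\RR^p}\e^{\ii\theta^\top w}\e^{-|\theta|^2/(2n^{18})}\dd\theta,\\
\Phi(n^3v)&=\Phi_0(v)+\frac1\pi\int_1^\infty\frac{\sin sv}s\,\e^{-s^2/(2n^6)}\dd s,
\end{align*}
where $v=x-\|z\|^2$, and $\Phi_0(v)$ is $1/2$ plus the corresponding integral over $(0,1)$. The contribution of $s\ge1$ is bounded by means of (\ref{joint}). The function $\Phi_0$ and each of its derivatives are bounded uniformly in $n$. So the proof of (\ref{dtheta}) applies with $\Phi_0(x-\|z\|^2)$ in place of $\e^{\ii s\|z\|^2}$ and without the factor $(1+|s|)^{k+l}$. This bounds the contribution of $\Phi_0$. The case $x=\infty$ is covered by (\ref{dtheta}) with $s=0$. Finally, the region where $|s|>n^{10}$ or $|\theta|>n^{10}$ contributes at most $(1+\|\xi\|)^kn^C\e^{-cn^2}$, because of the Gaussian factors and (\ref{mom}). \bewend

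\begin{prop}\label{propnonzero}
If $\gamma>4$, the function $\Psi$ of Theorem \ref{thmrate} c) is not identically zero.
\end{prop}

\noindent{\sc Proof.} We first construct an eigenvector $v$ of $\Sigma$, with eigenvalue $\lambda>0$, such that $\BE\langle v,\wZ_X\rangle^3>0$. Let $H_\mu$, $\mu\in\mathbb N_0^d$, be the orthonormal Hermite polynomials, and let $|\mu|$ denote the degree. Since $Z_y(t)=\e^{|t|^2/2}\nabla_t\exp(t^\top y-|t|^2/2)$, their generating function gives, for each $\gamma>2$,
\begin{equation}\label{hermite}
\wZ_X=\sum_{|\mu|\ge3}H_\mu(X)\phi_\mu,\qquad\phi_\mu(t)=\e^{|t|^2/2}\,\frac{\nabla t^\mu}{\sqrt{\mu!}}.
\end{equation}
Thus $\Sigma=\sum_\mu\langle\cdot,\phi_\mu\rangle\phi_\mu$ and $\sum_\mu\|\phi_\mu\|^2<\infty$. Call a multi-index even if all its entries are even. The numbers $\langle\phi_\mu,\phi_\nu\rangle$ are nonnegative, and they vanish unless $\mu+\nu$ is even. Restricted to even indices, they form a nonzero positive semidefinite matrix of trace class. Its largest eigenvalue $\lambda$ has an eigenvector $(\alpha_\mu)$ with $\alpha_\mu\ge0$, because taking absolute values cannot decrease the Rayleigh quotient. The vector $v=\sum_\mu\alpha_\mu\phi_\mu$ satisfies
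\[
\Sigma v=\lambda v,\qquad\langle v,\wZ_X\rangle=\lambda\sum_{\mu\ \rm even}\alpha_\mu H_\mu(X).
\]

The last series converges absolutely in $L^3$. Indeed, $\|\phi_\mu\|^2$ depends on $\gamma$ only through the factor $(\gamma-1)^{1-|\mu|-d/2}$, and it is bounded in $\mu$ for $\gamma=5/2$. Hence
\[
\lambda\alpha_\mu=\langle v,\phi_\mu\rangle\le C\Big(\frac3{2(\gamma-1)}\Big)^{|\mu|/2}.
\]
On the other hand, hypercontractivity gives $(\BE|H_\mu(X)|^3)^{1/3}\le2^{|\mu|/2}$, see Chapter 5 of \cite{Ja}, and $3/(\gamma-1)<1$. By Wick's formula, a product of three Hermite polynomials has a nonnegative expectation, and $\BE H_\mu^3(X)>0$ for even $\mu$. Therefore $\BE\langle v,\wZ_X\rangle^3>0$. We normalize $v$ so that $\|v\|=1$.

Suppose now that $\Psi\equiv0$. Since $\widehat F$ has no real zeros, (\ref{inv}) and the uniqueness of Fourier transforms show that
\[
\Lambda(s):=\mathcal L\big[(\exp\langle B_sz,z\rangle-1)\e^{-|w|^2/2}\big]\Big|_{(z,w)=0}
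\]
vanishes for all real $s$. Since $\BE\|\omega\|^4<\infty$, the function $\Lambda(s)$ is a sum of bounded homogeneous polynomials of degrees $1$, $2$ and $3$ in the operator $B_s$. It thus extends to a meromorphic function on $\mathbb C$, which must be zero. The cubic part stems from $\mathcal K_3^2/72$. Counting the $6+9$ pairings of the six arguments, we find that it equals
\[
\frac23\,\BE\langle B_s\wZ_{X_1},\wZ_{X_2}\rangle^3+\BE\big[\langle B_s\wZ_{X_1},\wZ_{X_1}\rangle\langle B_s\wZ_{X_1},\wZ_{X_2}\rangle\langle B_s\wZ_{X_2},\wZ_{X_2}\rangle\big].
\]
Let $P$ be the orthogonal projection onto the eigenspace of $\Sigma$ for $\lambda$. As $s\to1/(2\ii\lambda)$, we have $(1-2\ii s\lambda)B_s/(\ii s)\to P$ in operator norm. Consequently,
\[
\Big(\frac{1-2\ii s\lambda}{\ii s}\Big)^3\Lambda(s)\to\frac23\,\big\|\BE(P\wZ_X)^{\otimes3}\big\|^2+\big\|\BE\big[\|P\wZ_X\|^2P\wZ_X\big]\big\|^2.
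\]
The limit is at least $\frac23(\BE\langle v,\wZ_X\rangle^3)^2>0$, which is a contradiction. \bewend

\end{document}
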